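\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\st}{\textnormal{s.t.}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Linear Convergence of Unmodified Multi-Block ADMM\\ for Incoherent Decomposition Problems}
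\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The unmodified multi-block alternating direction method of multipliers (ADMM) can diverge. It is nevertheless a standard solver for robust principal component analysis (PCA) and related decomposition problems, where it is run with a geometrically growing penalty and is accurate after a few dozen iterations. These problems have neither a smooth nor a strongly convex block. We show that incoherence, the property that makes such a decomposition identifiable, also makes the algorithm converge, at a linear rate that does not depend on the dimension. First, we prove this for any number of blocks and arbitrary convex functions under a restricted incoherence condition. Gaussian constraint matrices satisfy the condition once their number of rows is a constant multiple of the usual threshold for exact recovery, whatever the number of blocks. Second, for robust PCA with missing entries and noise, we prove that the 3-block ADMM reaches accuracy $\varepsilon$, or the noise floor, in $O(\log(1/\varepsilon))$ iterations, that no iterate exceeds the true rank, and that a nearly optimal fraction of adversarial errors is tolerated. Finally, we show that the form of the model alone is not enough: for every constant penalty, the 3-block ADMM fails to converge on some instance of stable principal component pursuit. This answers a question left open by Tao and Yuan in 2011.
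\end{abstract}

\section{Introduction}

Many problems in statistics, signal processing and computer vision ask for a decomposition of observed data into structured components. They lead to convex programs
\begin{equation}\label{sum-N}
\min\ f_1(x_1)+\cdots+f_N(x_N)\quad \st\quad A_1x_1+\cdots+A_Nx_N=b,
\end{equation}
in which each $f_i$ is easy to handle separately. The alternating direction method of multipliers (ADMM) minimizes the augmented Lagrangian over $x_1,\dots,x_N$ in turn and then updates the multiplier. For $N=2$ it converges for every value of the penalty parameter $\gamma>0$; see \cite{Boyd,EB}.

For $N\geq3$ it can diverge, as Chen, He, Ye and Yuan showed \cite{CHYY}. Xu and Wang \cite{XW} recently gave an example with $A_3=I$. Convergence is known when some blocks are orthogonal \cite{CHYY}, when some $f_i$ are strongly convex and $\gamma$ is small \cite{HY,CHY,LST}, and when the last block is smooth and $\gamma$ is large \cite{HLR}. Lin, Ma and Zhang \cite{LMZ} removed the restriction on $\gamma$ for $N=3$ when $A_3=I$ and $f_3$ has condition number below $1.0798$. Their theorem covers regularized least squares decomposition (RLSD) with two regularizers. Another line of work changes the algorithm, by correction steps \cite{HTY}, proximal terms or short dual steps \cite{DLPY,HL}, or random permutations \cite{SLY}.

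These results leave open why the method works on the problems that made it popular. Tao and Yuan \cite{TY} proposed the 3-block ADMM for stable principal component pursuit (SPCP), in which a matrix is split into a low-rank part, a sparse part, and noise confined to a ball. No block of this model is smooth or strongly convex, and they proved convergence only for a modified scheme. Moreover, common implementations multiply the penalty by a fixed factor at each iteration \cite{LCM,RASL}. Even for $N=2$ this is outside the theory of \cite{LCM}, which requires $\sum_k1/\gamma_k=\infty$. Yet for robust PCA the iteration count is small and almost independent of the dimension, and the iterates often stay within the true rank \cite{CLMW,LCM}.

In this paper we explain this behavior by incoherence. Our results are as follows.
\begin{enumerate}
\item For any $N$ and arbitrary convex $f_i$, a restricted incoherence condition implies an error of order $1/\gamma_k$ for every penalty sequence that starts small enough and grows at most geometrically (Theorem \ref{thm:main}). Geometric growth therefore gives linear convergence to the exact solution. Any constant penalty can be used after a logarithmic warm-up.
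\item Gaussian matrices satisfy this condition as soon as the number of constraints exceeds a constant multiple of the quantity that governs exact recovery (Theorem \ref{thm:gauss}). The constants depend neither on $N$ nor on the functions.
\item For SPCP with missing entries, under the standard deterministic incoherence assumptions, the 3-block ADMM with a geometric penalty converges linearly down to the noise floor. Its iterates stay within the true rank and the true support (Theorem \ref{thm:rpca}).
\item Without assumptions on the data, the 3-block ADMM with a constant penalty can fail to converge on SPCP (Theorem \ref{thm:counter}). So the theorem of \cite{LMZ} for the penalized form of SPCP does not extend to the constrained form.
\end{enumerate}
The idea that conditions for statistical recovery can yield fast optimization is familiar for gradient methods \cite{ANW,ORS}. It was used in \cite{SAJ} for a stochastic ADMM modified by epochs and projections. For robust PCA, dimension-free linear rates are known for nonconvex methods \cite{NNSAJ,YPCC}. To our knowledge, no such guarantee was available for the unmodified ADMM.

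\section{Preliminaries}

To include RLSD with any number of regularizers, we consider
\begin{equation}\label{prob}
\min\ \sum_{i=1}^Nf_i(x_i)+\frac1{2\tau}\|z\|^2\quad\st\quad\sum_{i=1}^NA_ix_i+z=b,
\end{equation}
where $b\in\R^p$ and $\tau\geq0$. The value $\tau=0$ means that $z$ is fixed at $0$, which gives \eqref{sum-N}. We write $x=(x_1,\dots,x_N)\in\R^n$, $f(x)=\sum_if_i(x_i)$ and $A=[A_1\ \cdots\ A_N]$. With
\[
\LL_\gamma(x,z;\lambda):=f(x)+\frac1{2\tau}\|z\|^2-\langle\lambda,Ax+z-b\rangle+\frac\gamma2\|Ax+z-b\|^2,
\]
the unmodified ADMM with penalties $\gamma_k>0$ is
\begin{equation}\label{admm}
\left\{\begin{array}{l}
x_i^{k+1}\in\argmin_{x_i}\LL_{\gamma_k}(x_1^{k+1},\dots,x_{i-1}^{k+1},x_i,x_{i+1}^k,\dots,x_N^k,z^k;\lambda^k),\quad i=1,\dots,N,\\[2pt]
z^{k+1}=\argmin_z\LL_{\gamma_k}(x^{k+1},z;\lambda^k),\\[2pt]
\lambda^{k+1}=\lambda^k-\gamma_k(Ax^{k+1}+z^{k+1}-b).
\end{array}\right.
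\end{equation}
The last two lines give $z^{k+1}=\tau\lambda^{k+1}$. We start from $x^0\in\dom f$ and $z^0=\tau\lambda^0$. Throughout, the $f_i$ are closed, proper and convex, and the subproblems are assumed to have solutions, as they do when the $f_i$ are coercive.

\begin{example}[Compressed sensing and demixing]
Here $b=\sum_iA_ix_i^*$, each $x_i^*$ is sparse, of low rank or otherwise structured, and $f_i$ is a convex function promoting that structure \cite{CRPW,ALMT}. Typically $p\ll n$, and each $A_i$ may be surjective. The blocks may also be single coordinates, as in basis pursuit with $N=n$.
\end{example}

\begin{example}[Stable principal component pursuit]
A matrix $M\in\R^{n\times n}$ is observed on a set $\Omega$ of entries. Let $P_\Omega$ set the other entries to zero. The model of \cite{ZLWCM,TY} is
\begin{equation}\label{spcp}
\min\ \|L\|_*+\beta\|S\|_1\quad\st\quad L+S+Z=M,\quad\|P_\Omega Z\|_F\leq\delta .
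\end{equation}
This is \eqref{sum-N} with three blocks and identity matrices. The subproblems are singular value thresholding, entrywise thresholding and a projection.
\end{example}

A pair $(x^*,\lambda^*)$ is an optimal primal and dual pair of \eqref{prob} if
\begin{equation}\label{kkt}
A^\top\lambda^*\in\partial f(x^*),\qquad Ax^*+\tau\lambda^*=b.
\end{equation}
Given such a pair, define
\[
|h|_A^2:=\sum_i\|A_ih_i\|^2,\qquad B(h,h'):=\sum_{i<j}\langle A_ih_i,A_jh'_j\rangle,
\]
\[
D(h):=f(x^*+h)-f(x^*)-\langle\lambda^*,Ah\rangle\geq0 .
\]

\begin{assumption}[Restricted incoherence]\label{ass:ri}
There are a pair $(x^*,\lambda^*)$ satisfying \eqref{kkt} and constants $\nu\geq0$, $\omega>0$ such that, with $G(h):=\max\{|h|_A,\ D(h)/\omega\}$,
\[
|B(h,h')|\leq\nu\,G(h)\,G(h')\qquad\text{for all }h,h'\in\dom f-x^*.
\]
\end{assumption}

\begin{remark}
Mutually orthogonal blocks satisfy the assumption with $\nu=0$. In general it asks for near-orthogonality only in the directions along which the Lagrangian gap $D$ grows slowly. Thus the ranges of the $A_i$ may all coincide, and $A$ may have a large kernel.
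\end{remark}

We will repeatedly use the identity
\begin{equation}\label{identity}
\|Ah\|^2=|h|_A^2+2B(h,h).
\end{equation}
For a matrix, $\|\cdot\|$ is the spectral norm, $\|\cdot\|_\infty$ is the largest absolute entry, and $\|\cdot\|_{2,\infty}$ is the largest Euclidean norm of a row.

\section{Convergence of multi-block ADMM under restricted incoherence}

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass:ri} hold, and let $\rho\geq1$ satisfy $\nu\rho\leq1/4$. Suppose that $\gamma_{k+1}\leq\rho\gamma_k$ and $\gamma_k\tau\leq1$ for all $k$, and that
\[
V_0:=\|\lambda^0-\lambda^*\|^2+\tfrac14\gamma_0^2\,G(x^0-x^*)^2\leq\tfrac12\omega^2 .
\]
Then the iterates of \eqref{admm} satisfy
\begin{equation}\label{main-bound}
\sum_{k=0}^\infty\gamma_k^2\,|x^{k+1}-x^*|_A^2\leq2V_0,\qquad D(x^{k+1}-x^*)\leq\omega\,|x^{k+1}-x^*|_A .
\end{equation}
If $\inf_k\gamma_k>0$, then $A_ix_i^k\to A_ix_i^*$ for all $i$, $f(x^k)\to f(x^*)$, and $\lambda^k$ converges to an optimal multiplier.
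\end{theorem}

\begin{proof}
Put $\gamma_{-1}=\gamma_0$ and
\[
h^k=x^k-x^*,\quad e^k=\lambda^k-\lambda^*,\quad a_k=\gamma_{k-1}G(h^k),\quad V_k=\|e^k\|^2+\tfrac14a_k^2 .
\]
We argue by induction and assume $V_k\leq V_0$. Write $\gamma=\gamma_k$, $t=\gamma\tau\in[0,1]$ and $h^+=h^{k+1}$. The optimality condition of the $i$-th subproblem is $A_i^\top g_i^k\in\partial f_i(x_i^{k+1})$, where
\[
g_i^k=\lambda^*+(1-t)e^k-\gamma\sum_{j\leq i}A_jh_j^+-\gamma\sum_{j>i}A_jh_j^k .
\]
By convexity, $f(x^{k+1})-f(x^*)\leq\sum_i\langle g_i^k,A_ih_i^+\rangle$. Using \eqref{identity}, this becomes
\begin{equation}\label{basic}
D(h^+)+\frac\gamma2\|Ah^+\|^2+\frac\gamma2|h^+|_A^2\leq(1-t)\langle e^k,Ah^+\rangle-\gamma B(h^+,h^k).
\end{equation}

We first show that $h^+$ is a direction of slow growth. By \eqref{identity} and $\nu\leq1/4$, we have $\|Ah^+\|^2\leq\frac32G(h^+)^2$. Also
\begin{equation}\label{cross}
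\gamma|B(h^+,h^k)|\leq\nu\rho\,a_kG(h^+)\leq\tfrac14a_kG(h^+).
\end{equation}
Hence \eqref{basic} and the Cauchy--Schwarz inequality give
\[
D(h^+)\leq\Big(\sqrt{3/2}\,\|e^k\|+\tfrac14a_k\Big)G(h^+)\leq\sqrt{7V_k/4}\;G(h^+)\leq\sqrt{7/8}\;\omega\,G(h^+).
\]
By the definition of $G$, this forces $G(h^+)=|h^+|_A$. So the second part of \eqref{main-bound} holds, and $a_{k+1}=\gamma|h^+|_A$.

Next let $q=(1-t)e^k-\gamma Ah^+$. Multiplying \eqref{basic} by $2\gamma$ and dropping $D(h^+)$ yields
\begin{equation}\label{basic2}
\|q\|^2+a_{k+1}^2\leq(1-t)^2\|e^k\|^2+\tfrac12a_ka_{k+1}.
\end{equation}
The multiplier update reads $(1+t)e^{k+1}=q+te^k$, so $(1+t)\|e^{k+1}\|^2\leq\|q\|^2+t\|e^k\|^2$. Since $(1-t)^2+t\leq1$ and $2a_ka_{k+1}\leq a_k^2+a_{k+1}^2$, we obtain
\begin{equation}\label{descent}
V_{k+1}+\tfrac12a_{k+1}^2+t\|e^{k+1}\|^2\leq V_k .
\end{equation}
This closes the induction, and summing over $k$ proves \eqref{main-bound}.

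Now let $\inf_k\gamma_k>0$. The primal claims follow from \eqref{main-bound}. If $\tau>0$, then \eqref{descent} gives $e^k\to0$. If $\tau=0$, then $\lambda^k$ is bounded, and $g_i^k-\lambda^k\to0$ because $a_k\to0$. Passing to the limit in
\[
f(x)\geq f(x^{k+1})+\sum_i\langle g_i^k,A_i(x_i-x_i^{k+1})\rangle
\]
shows that any cluster point $\bar\lambda$ satisfies \eqref{kkt}. Inequality \eqref{basic} holds for every optimal multiplier, so \eqref{cross} gives \eqref{basic2} for $\bar\lambda$ with the same $a_k$. Thus $\|\lambda^{k+1}-\bar\lambda\|^2\leq\|\lambda^k-\bar\lambda\|^2+\frac12a_ka_{k+1}$. The last term is summable, and so $\lambda^k\to\bar\lambda$.
\end{proof}

We now verify Assumption \ref{ass:ri} for Gaussian matrices. For a point $x^*$ with $\partial f(x^*)\neq\emptyset$ and a standard Gaussian vector $\xi\in\R^n$, let
\[
d_*:=\E\,\dist^2(\xi,\partial f(x^*))=\sum_{i=1}^N\E\,\dist^2(\xi_i,\partial f_i(x_i^*)).
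\]

\begin{theorem}\label{thm:gauss}
There are absolute constants $C,c>0$ with the following property. Fix $N$, the functions $f_i$, the point $x^*$ and $\rho\geq1$. Let $A$ have independent $N(0,1/p)$ entries, let $b=Ax^*$ and $\tau=0$, and assume
\[
p\geq C\rho^2(1+d_*).
\]
Then the following holds with probability at least $1-3e^{-cp/\rho^2}$. The point $x^*$ is the unique solution of \eqref{sum-N}. Whenever $\lambda^0=0$, $f(x^0)\leq f(x^*)$, $\gamma_0\|x^0-x^*\|\leq c\sqrt p/\rho$ and $\gamma_{k+1}\leq\rho\gamma_k$ for all $k$, the iterates of \eqref{admm} satisfy
\[
\sum_{k=0}^\infty\gamma_k^2\,\|x^{k+1}-x^*\|^2\leq32\,d_*+8\gamma_0^2\|x^0-x^*\|^2 .
\]
\end{theorem}

\begin{remark}
With $\gamma_k=\gamma_0\rho^k$ the error is $O(\rho^{-k})$. With $\gamma_k=\min\{\gamma_0\rho^k,\gamma\}$ the method converges for every $\gamma>0$. If $f$ is a norm, one can take $x^0=0$. For suitably weighted regularizers, an $s$-sparse vector in $\R^m$ contributes $O(s\log(em/s))$ to $d_*$, and an $m\times m$ matrix of rank $r$ contributes $O(rm)$ \cite{CRPW}. These are the orders below which the convex program itself fails \cite{ALMT}.
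\end{remark}

The proof needs a uniform bound on the triangular form $B$ with no dependence on $N$. We obtain it by adapting the decoupling and chaining argument of Krahmer, Mendelson and Rauhut \cite{KMR}.

\begin{lemma}\label{lem:chaos}
Let $\TT$ be a compact subset of the unit ball that contains $0$, and let $w=\E\sup_{h\in\TT}\langle\xi,h\rangle$. Let $u\geq1$ and $w+u\leq\sqrt p$. There is an absolute constant $C_1\geq1$ such that, with probability at least $1-3e^{-u^2}$,
\[
\sup_{h\in\TT}\big|\|Ah\|-\|h\|\big|\leq C_1\frac{w+u}{\sqrt p},\qquad
\sup_{h,h'\in\TT}|B(h,h')|\leq C_1\frac{w+u}{\sqrt p}.
\]
\end{lemma}

\begin{proof}
Below, $C$ denotes absolute constants. The first bound is the matrix deviation inequality \cite{LMPV}, which holds for every $u\geq0$ with probability at least $1-2e^{-u^2}$.

For the second bound, put $q=u^2$. Let $A'$ be an independent copy of $A$, and let $B'(h,h')=\sum_{i<j}\langle A_ih_i,A_j'h_j'\rangle$. The decoupling inequality for Banach space valued sums over $i\neq j$ \cite[Theorem 3.1.1]{dG} gives $\|\sup|B|\|_{L^q}\leq C\|\sup|B'|\|_{L^q}$. Define
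\[
\Theta=\max_l\sup_{h\in\TT}\Big\|\sum_{i<l}A_ih_i\Big\|,\qquad
\Theta'=\max_l\sup_{h\in\TT}\Big\|\sum_{j>l}A'_jh_j\Big\| .
\]
The blocks are independent and symmetric, so L\'evy's maximal inequality gives $\Prob(\Theta>t)\leq2\Prob(\sup_{\TT}\|Ah\|>t)$, and likewise for $\Theta'$. By the first bound, $\|\Theta+\Theta'\|_{L^{2q}}\leq C$.

By the majorizing measure theorem \cite{Tal}, there are sets $\TT_m\subseteq\TT$ with $|\TT_m|\leq2^{2^m}$ and maps $\pi_m:\TT\to\TT_m$ such that $\sum_m2^{m/2}\|h-\pi_mh\|\leq Cw$ for all $h\in\TT$. Let $\Delta_mh=\pi_mh-\pi_{m-1}h$, and let $m_0$ be the least integer with $2^{m_0}\geq q$. Then
\[
B'(h,h')=B'(\pi_{m_0}h,\pi_{m_0}h')+\sum_{m>m_0}\big[B'(\Delta_mh,\pi_mh')+B'(\pi_{m-1}h,\Delta_mh')\big].
\]
Fix $v\in\R^n$ and $h\in\TT$. Given $A'$, the variable $B'(v,h)$ is centered Gaussian with standard deviation at most $\|v\|\Theta'/\sqrt p$. Given $A$, the same holds for $B'(h,v)$ with $\Theta$ in place of $\Theta'$. As $h$ and $h'$ vary, at most $2\cdot8^{2^m}$ different terms occur at level $m$. Divide the absolute value of each term by $2^{m/2}$ times this bound on its standard deviation, and let $\Xi$ be the supremum of the ratios over all levels $m\geq m_0$. For $t\geq4$,
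\[
\Prob(\Xi>t)\leq\sum_{m\geq m_0}4\cdot8^{2^m}e^{-2^mt^2/2}\leq Ce^{-qt^2/4},
\]
so $\|\Xi\|_{L^{2q}}\leq C$. Summing along the chain gives $\sup|B'|\leq C\,\Xi\,(\Theta+\Theta')(w+u)/\sqrt p$. By the Cauchy--Schwarz inequality, $\|\sup|B|\|_{L^q}\leq C(w+u)/\sqrt p$. Markov's inequality now gives the second bound with probability at least $1-e^{-q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Set $\omega=\sqrt p/(48C_1\rho)$. For $C$ large enough, $\omega\geq\max\{1,8\sqrt{d_*}\}$. Let
\[
\phi(h)=\sup_{g\in\partial f(x^*)}\langle g,h\rangle,\qquad H(h)=\max\{\|h\|,\phi(h)/\omega\},\qquad\TT=\{h:H(h)\leq1\}.
\]
Note that $\phi(h)\leq f(x^*+h)-f(x^*)$. For $h\in\TT$ and $g\in\partial f(x^*)$ we have $\langle\xi,h\rangle\leq\|\xi-g\|+\omega$. Hence $w\leq\sqrt{d_*}+\omega\leq2\omega$. Apply Lemma \ref{lem:chaos} with $u=\omega$. By homogeneity, whenever $H(h)$ and $H(h')$ are finite,
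\begin{equation}\label{event}
\big|\|Ah\|-\|h\|\big|\leq\frac{H(h)}{16\rho},\qquad|B(h,h')|\leq\frac{H(h)H(h')}{16\rho}.
\end{equation}
Together with \eqref{identity}, this shows that $\|Ah\|$ and $|h|_A$ are both at most $2H(h)$, and that both are at least $\|h\|/2$ if $H(h)=\|h\|$. The latter case includes every $h$ with $\phi(h)\leq0$, so $x^*$ is the unique solution.

We next find a small multiplier. Jensen's inequality gives $\dist(0,\partial f(x^*))\leq\sqrt{d_*}$, so $\phi(h)\geq-\sqrt{d_*}\|h\|$. Therefore $\phi(h)+2\sqrt{d_*}\|Ah\|\geq0$ for all $h$. The left side is the support function of the closed convex set $\partial f(x^*)-\{A^\top\lambda:\|\lambda\|\leq2\sqrt{d_*}\}$, which must then contain $0$. So \eqref{kkt} holds for some $\lambda^*$ with $\|\lambda^*\|\leq2\sqrt{d_*}\leq\omega/4$.

We claim that $H\leq2G$ on $\dom f-x^*$. If $H(h)=\|h\|$, this follows from $|h|_A\geq\|h\|/2$. Otherwise,
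\[
\omega H(h)=\phi(h)\leq D(h)+\|\lambda^*\|\,\|Ah\|\leq\omega G(h)+\tfrac12\omega H(h).
\]
By \eqref{event}, Assumption \ref{ass:ri} therefore holds with $\nu=1/(4\rho)$.

Finally, $h^0=x^0-x^*$ satisfies $\phi(h^0)\leq0$ and $D(h^0)\leq\|\lambda^*\|\|Ah^0\|$, so $G(h^0)\leq2\|h^0\|$. For $c$ small enough, $\gamma_0\|h^0\|\leq\omega/2$, and then $V_0\leq4d_*+\gamma_0^2\|h^0\|^2\leq\omega^2/2$. Theorem \ref{thm:main} applies. The result follows because $\|h^{k+1}\|\leq2G(h^{k+1})=2|h^{k+1}|_A$.
\end{proof}

\begin{remark}
Suppose that the $f_i$ are indicator functions, as in the constrained form of demixing. Then we may take $\lambda^*=0$, so $D=0$ on $\dom f-x^*$ and Assumption \ref{ass:ri} holds for every $\omega$. On the event of Theorem \ref{thm:gauss}, the method then converges for every constant $\gamma>0$, every $x^0\in\dom f$ and every $\lambda^0$.
\end{remark}

\section{Linear convergence of 3-block ADMM for robust PCA}

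Problem \eqref{spcp} involves no random matrix, and a low-rank error can also be sparse. We therefore have to show that the iterates themselves remain incoherent. We use the deterministic model of \cite{CSPW,HKZ,NNSAJ}.

\begin{assumption}\label{ass:rpca}
We have $M=L^*+S^*+Z^*$, and the following conditions hold.
\begin{enumerate}
\item $M$ and $S^*$ vanish outside $\Omega$, and $\|P_\Omega Z^*\|_F\leq\delta$.
\item $L^*=U\Sigma V^\top$ has singular values $\sigma_1\geq\cdots\geq\sigma_r>0$, and the rows of $U,V\in\R^{n\times r}$ have norm at most $\eta:=\sqrt{\mu r/n}\leq1$.
\item In each row and each column, at most $\alpha n$ entries are unobserved or lie in $\supp S^*$.
\end{enumerate}
\end{assumption}

Fix $\rho\in(1,2]$, let $\kappa=\sigma_1/\sigma_r$, and set
\begin{equation}\label{K}
\bar q_j:=\min\Big\{1,\frac{6\rho\kappa}{\rho-1}\,\rho^{-j}\Big\},\qquad K:=\sum_{j\geq0}\bar q_j,\qquad\epsilon:=\frac1{300K^2}.
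\end{equation}
Note that $K\geq1$, and that $K=O(\log2\kappa)$ for fixed $\rho$.

\begin{theorem}\label{thm:rpca}
Let Assumption \ref{ass:rpca} hold, and suppose that
\begin{equation}\label{beta}
\frac{60\mu r}n\leq\beta\leq\frac\epsilon{20\alpha n},\qquad\gamma_0\max\{\sigma_1,\|S^*\|_\infty/\beta\}\leq1 .
\end{equation}
Apply the 3-block ADMM to \eqref{spcp}, with the blocks in any fixed order, with $\gamma_k=\gamma_0\rho^k$, and starting from zero. Then for every $k\geq0$ with $\gamma_k\delta\leq\frac{\rho-1}{40}\min\{\beta,\epsilon\eta\}$,
\[
\rank L^{k+1}\leq r,\qquad\supp S^{k+1}\subseteq\supp S^*,
\]
\[
\|L^{k+1}-L^*\|\leq\frac4{\gamma_k},\qquad\|L^{k+1}-L^*\|_\infty\leq\frac{4\mu r}{n\gamma_k},\qquad\|S^{k+1}-S^*\|_\infty\leq\frac{4\beta}{\gamma_k}.
\]
If $\delta=0$, the iterates converge linearly to $(L^*,S^*,Z^*)$, and this point is an optimal solution of \eqref{spcp}.
\end{theorem}

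\begin{remark}
For fixed $\rho$, a weight $\beta$ satisfying \eqref{beta} exists once $\alpha\leq c/(\mu r\log^22\kappa)$. Up to the logarithm this is the range of \cite{HKZ,NNSAJ}, whose order is optimal for adversarial errors. Relative accuracy $\varepsilon$ costs $O(\log(1/\varepsilon))$ singular value thresholdings, each with output of rank at most $r$. By comparison, the nonconvex method of \cite{NNSAJ} uses $O(r\log(1/\varepsilon))$ truncated singular value decompositions, and the guarantees of \cite{YPCC} depend polynomially on $\kappa$.

The initial penalty can be computed from the data. When $\delta=0$, we have $\sigma_1\leq\|M\|+\alpha n\|M-L^*\|_\infty$ and $\|S^*\|_\infty\leq\|M-L^*\|_\infty\leq\|M\|_\infty+\eta^2\sigma_1$. Hence $\gamma_0^{-1}=2\max\{\|M\|,\|M\|_\infty/\beta\}$ is admissible.
\end{remark}

For the proof, write $\widehat X=\big(\begin{smallmatrix}0&X\\X^\top&0\end{smallmatrix}\big)$ for the symmetric dilation of $X$. On $\R^{2n}$, let $\|x\|_\diamond=\max\{\|x\|_2,\|x\|_\infty/\eta\}$, and let $\NN(\cdot)$ be the induced operator norm. For matrices with $2n$ rows, let
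\[
\|F\|_\diamond=\max\{\|F\|,\ \|F\|_{2,\infty}/\eta\},\qquad[X]=\max\{\|X\|_\diamond,\ \|X\|_\infty/\eta^2\}.
\]
Since $\|F\|_\diamond=\max_{\|v\|_2\leq1}\|Fv\|_\diamond$, we have
\[
\|XF\Phi\|_\diamond\leq\NN(X)\|F\|_\diamond\|\Phi\|,\qquad[F_1F_2^\top]\leq\|F_1\|_\diamond\|F_2\|_\diamond,\qquad\NN(X)\leq\|X\|_\diamond\leq\|X\|/\eta .
\]
If $X$ is symmetric, then $\|X\|\leq\NN(X)$, because $\|X\|$ is the spectral radius. If in addition each row has at most $d$ nonzero entries, then $\NN(X)\leq d\|X\|_\infty$.

Let $s(\theta)=\operatorname{sign}(\theta)(|\theta|-1)_+$, and let $\mathcal S$ denote singular value thresholding at level $1$. Then $\widehat{\mathcal S(X)}=s(\widehat X)$. The next lemma is the main step. Its series expansion of eigenvectors follows \cite{NNSAJ}. The additional difficulty is that the multiplier accumulates all past errors.

\begin{lemma}\label{lem:svt}
Let $\Lambda^0=0$ and
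\[
Y^j=\gamma_jL^*+\Lambda^j+E^j,\qquad\Lambda^{j+1}=\Lambda^j+\gamma_jL^*-\mathcal S(Y^j),
\]
where $E^0,\dots,E^k$ are arbitrary matrices with $\NN(\widehat{E^j})\leq\epsilon$. Then $[\widehat{\Lambda^{k+1}}]\leq2$ and $\rank\mathcal S(Y^k)\leq r$.
\end{lemma}

\begin{proof}
We pass to dilations and drop the hats. Then $L^*=W\Gamma W^\top$, where $W=\diag(U,V)$ has orthonormal columns, $\|W\|_\diamond\leq1$, and $\|\Gamma^{-1}\|=1/\sigma_r$. Let $\Pi=I-WW^\top$, so that $\NN(\Pi)\leq2$. Since $\Lambda^{j+1}=Y^j-s(Y^j)-E^j$, we always have $\|\Lambda^j\|\leq1+\epsilon$. Define
\[
R^j=\Pi\Lambda^jW,\qquad Q^j=\Pi\Lambda^j\Pi,\qquad\varphi_j=\|R^j\|_\diamond+2\epsilon,\qquad\zeta=\frac1{16K}.
\]
We prove by induction, for $j\leq k+1$, that
\begin{equation}\label{induct}
\varphi_j\leq30K\epsilon,\qquad[Q^j]+4\epsilon\leq\zeta .
\end{equation}

\emph{One iteration.} Assume \eqref{induct} at index $j$, and omit that index. Let $F=\Pi YW=R+\Pi EW$ and $H=\Pi Y\Pi=Q+\Pi E\Pi$. Then $\|F\|_\diamond\leq\varphi$ and $\NN(H)\leq\zeta$. If $Yx=\theta x$ with $|\theta|>1$, then $\theta\Pi x=FW^\top x+H\Pi x$, and therefore
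\[
\Pi x=\sum_{m\geq0}\theta^{-m-1}H^mFW^\top x .
\]
Let $\psi_m(\theta)=s(\theta)/\theta^{m+1}$, with $\psi_m(0)=0$, and let $\Phi_m=W^\top\psi_m(Y)W$. Inserting the series into the spectral decomposition of $s(Y)$ gives
\begin{align}
R^+&=R-\Pi s(Y)W=R(I-\Phi_0)-\Pi EW\Phi_0-\sum_{m\geq1}H^mF\Phi_m,\label{R}\\
Q^+&=Q-\Pi s(Y)\Pi=Q-\sum_{m,l\geq0}H^mF\,\Phi_{m+l+1}F^\top H^l.\label{Q}
\end{align}
Let $\chi(\theta)=1-\psi_0(\theta)=\min\{1,1/|\theta|\}$ and $q=\|I-\Phi_0\|=\|W^\top\chi(Y)W\|$. We have $\|\Phi_0\|\leq1$. For $m\geq1$ we have $|\psi_m|\leq\chi$, so $\|\Phi_m\|\leq q$. Thus \eqref{R} and \eqref{Q} imply
\begin{equation}\label{rec}
\varphi_{j+1}\leq q_j(1+2\zeta)\varphi_j+4\epsilon,\qquad[Q^{j+1}]\leq[Q^j]+2q_j\varphi_j^2 .
\end{equation}
Moreover, $\gamma\chi(Y)W\Gamma=\chi(Y)(Y-\Lambda-E)W$ has spectral norm at most $2+2\epsilon$. Hence $q_j\leq\min\{1,3/(\gamma_j\sigma_r)\}$.

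\emph{Summation.} Let $j_0$ be the first index with $s(Y^{j_0})\neq0$. Up to that index, $\Lambda^j=(\sum_{l<j}\gamma_l)L^*$, so $R^j=0$, $Q^j=0$, and \eqref{induct} holds. Since $\|Y^{j_0}\|>1$, we have $\frac\rho{\rho-1}\gamma_{j_0}\sigma_1\geq\frac12$. It follows that $q_{j_0+l}\leq\bar q_l$.

At most $4K$ indices $l$ have $\bar q_l>1/4$, and they come first. During these steps, \eqref{rec} gives
\[
\varphi_{j+1}\leq(1+2\zeta)^{4K}(2\epsilon+16K\epsilon)\leq18\sqrt e\,K\epsilon\leq30K\epsilon .
\]
Afterwards $\varphi_{j+1}\leq\varphi_j/2+4\epsilon$, which preserves the bound. Also $[Q^{j+1}]\leq2K(30K\epsilon)^2=1/(50K)$, and $1/(50K)+4\epsilon\leq\zeta$. This proves \eqref{induct}.

Finally, $\Lambda=W(W^\top\Lambda W)W^\top+RW^\top+WR^\top+Q$, so $[\Lambda^{k+1}]\leq1+\epsilon+60K\epsilon+\zeta\leq2$. The $(r+1)$-th singular value of the undilated matrix $Y^k$ is at most the norm of its product with $I-UU^\top$. That norm is at most $\|F\|+\|H\|<1$, which proves the rank bound.
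\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rpca}]
We split the multiplier into one part for each block. For $X\in\{L,S,Z\}$, let
\begin{equation}\label{split}
\Lambda_X^{-1}=-\gamma_0X^*/\rho,\qquad\Lambda_X^0=0,\qquad\Lambda_X^{j+1}=\Lambda_X^j-\gamma_j(X^{j+1}-X^*).
\end{equation}
Here $-1$ is an iteration index. Then $\lambda^j=\Lambda_L^j+\Lambda_S^j+\Lambda_Z^j$ for $j\geq0$. In iteration $j$, block $X$ applies its proximal map to
\[
\gamma_j^{-1}\big(\gamma_jX^*+\Lambda_X^j+E_X^j\big),\qquad E_X^j=\sum_{X'\neq X}\widetilde\Lambda_{X'},
\]
where $\widetilde\Lambda_{X'}=\Lambda_{X'}^{j+1}$ if $X'$ precedes $X$, and $\widetilde\Lambda_{X'}=(1+\rho)\Lambda_{X'}^j-\rho\Lambda_{X'}^{j-1}$ otherwise. So any norm bound on the matrices $\Lambda_{X'}^l$ computed so far holds for $\widetilde\Lambda_{X'}$ with an extra factor $5$.

Let $\vartheta=\frac1{10}\min\{\beta,\epsilon\eta\}$. Since $\|P_\Omega(Z^j-Z^*)\|_F\leq2\delta$, the condition on $\gamma_k\delta$ gives $\|P_\Omega\Lambda_Z^j\|_F\leq\vartheta$ for all $j\leq k+1$. We claim that for these $j$,
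\begin{equation}\label{inv}
[\widehat{\Lambda_L^j}]\leq2,\qquad\supp\Lambda_S^j\subseteq\supp S^*,\qquad\|\Lambda_S^j\|_\infty\leq2\beta,\qquad\|P_{\Omega^c}\Lambda_Z^j\|_\infty\leq10\eta^2 .
\end{equation}
For $j=-1,0$ this follows from \eqref{beta}, from $[\widehat{L^*}]\leq\sigma_1$, and from $Z^*=-L^*$ outside $\Omega$. We check that each block update preserves \eqref{inv}.

\emph{Update of $Z$.} Outside $\Omega$ the proximal map is the identity and $\widetilde\Lambda_S=0$. There $\Lambda_Z^{j+1}=-\widetilde\Lambda_L$, whose entries are at most $10\eta^2$ in absolute value.

\emph{Update of $S$.} We have $\|E_S^j\|_\infty\leq10\eta^2+\max\{50\eta^2,5\vartheta\}\leq\beta$. So thresholding returns zero outside $\supp S^*$. Also $\Lambda_S^{j+1}+E_S^j$ is a subgradient of $\beta\|\cdot\|_1$, so $\|\Lambda_S^{j+1}\|_\infty\leq2\beta$.

\emph{Update of $L$.} The matrix $\widetilde\Lambda_S+P_{\Omega^c}\widetilde\Lambda_Z$ has at most $\alpha n$ nonzero entries in each row and column, each at most $10\beta$ in absolute value. Hence $\NN(\widehat{E_L^j})\leq10\beta\alpha n+5\vartheta/\eta\leq\epsilon$. Since $\gamma_jL^{j+1}=\mathcal S(\gamma_jL^*+\Lambda_L^j+E_L^j)$, Lemma \ref{lem:svt} gives $[\widehat{\Lambda_L^{j+1}}]\leq2$ and $\rank L^{j+1}\leq r$.

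This proves \eqref{inv}. The error bounds follow from \eqref{split}.

If $\delta=0$, then \eqref{inv} holds for all $j$, and all three blocks converge linearly. The matrix $G_X^j=\Lambda_X^{j+1}+E_X^j$ is a subgradient of the function of block $X$ at $X^{j+1}$. It is bounded, so its distance to the subdifferential at $X^*$ tends to zero. Furthermore, $G_X^j-\lambda^{j+1}$ is a fixed linear combination of successive differences of bounded sequences, so its Ces\`aro means tend to zero. By convexity, any cluster point of the Ces\`aro means of $\lambda^j$ lies in all three subdifferentials. Hence $(L^*,S^*,Z^*)$ is optimal.
\end{proof}

\section{Failure of 3-block ADMM for stable principal component pursuit}

If the constraint on $Z$ in \eqref{spcp} is replaced by the term $\frac12\|Z\|_F^2$, the 3-block ADMM converges for all data and all constant penalties \cite{LMZ}. We now show that this fails for \eqref{spcp} itself, even with all entries observed and with the standard weight.

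\begin{theorem}\label{thm:counter}
Let $\gamma>0$, and fix an order of the blocks in which $Z$ is first or last. There is an instance of \eqref{spcp}, with all entries observed, $\beta=1/\sqrt n$ and $\delta>0$, that has an optimal primal and dual pair and on which the 3-block ADMM with constant penalty $\gamma$ generates, from some starting point, a bounded sequence that does not converge.
\end{theorem}

The idea is as follows. The multiplier oscillates slowly along the normal to the ball. A singular value of $L$ becomes active once in each oscillation and adds energy, because $L$ and $S$ are updated one after the other. A group of entries of $S$ removes energy at larger amplitudes.

\begin{proof}
By scaling $M$ and $\delta$ we may take $\gamma=1$. The notation below is local to this proof.

\emph{Step 1: the instance.} Let $q$ be a large power of $2$, and put $\beta_0=(1+1/q)/2$ and $\theta=1/q^2$. Let $n$ be a much larger power of $4$, so that $m=\beta_0\sqrt n$ is an integer. Let $J_l$ be the $l\times l$ all-ones matrix, and let $H$ be a Hadamard matrix of order $n/4$. Denote by $\mathcal V$ the four-dimensional space of $n\times n$ matrices
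\[
\{X,y,w\}:=\diag\big(I_q\otimes X\otimes J_m/m,\ \ yJ_m/m,\ \ wH,\ \ 0\big),\qquad X\in\operatorname{span}(I_3,J_3),\quad y,w\in\R .
\]
Both thresholding maps preserve $\mathcal V$. Singular value thresholding shrinks the eigenvalues of $X$ and the number $y$ by $1$, and it shrinks $w$ by $2\beta$. Entrywise thresholding shrinks the entries of $X$ and the number $y$ by $m\beta=\beta_0$, and it shrinks $w$ by $\beta$.

If $L$ precedes $S$, set $\varsigma=1$ and $p_1=1/(1+\theta)$. Otherwise set $\varsigma=-1$ and $p_1=(1-2\beta_0\theta)/(1-\theta)$. Let $p_2=\beta_0/(1+8\theta)$, and for $t>0$ define
\[
\lambda^*=\{\beta_0(J_3-I_3)+(p_1-2\beta_0)I_3,\ p_2,\ \beta/2\},\qquad S^*=\{t(J_3-I_3),0,0\},
\]
\[
Z^*=\delta\lambda^*/\|\lambda^*\|_F,\qquad M=S^*+Z^* .
\]
The $3\times3$ part of $\lambda^*$ has eigenvalues $p_1<1$ and $p_1-3\beta_0=-\frac12+O(1/q)$, and its diagonal entries are $O(1/q)$. Hence $(0,S^*,Z^*)$ is optimal, with multiplier $\lambda^*$. Also $\|\lambda^*\|_F^2\geq n/64$. We will choose $q$, $n$, $t$ and $\delta$ in this order.

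In the variables $(L,S,Z-Z^*,\lambda)$, one iteration is a continuous map $T_\delta$ of $\mathcal V^4$ into itself. As $\delta\to\infty$, it converges uniformly on bounded sets to the map $T_\infty$ obtained by replacing the ball with the half-space $\langle\lambda^*,Z-Z^*\rangle\leq0$.

\emph{Step 2: reduction of $T_\infty$ to four scalars.} Call a state \emph{regular} if
\[
L=\{\ell J_3/3,0,0\},\qquad S=S^*+\{x(J_3-I_3),y,0\},\qquad\ell,y\geq0 .
\]
When $Z$ is last, we also require that $\langle\lambda^*,Z-Z^*\rangle=0$ and that $\lambda$ and $L+S+Z-M$ be multiples of $\lambda^*$. For a regular state, put
\[
o=\langle\lambda^*,L+S-S^*\rangle=qp_1\ell+6q\beta_0x+p_2y,\qquad a=\frac{\langle\lambda^*,\lambda\rangle}{\|\lambda^*\|_F^2}-1,\qquad\tilde a=a-\frac o{\|\lambda^*\|_F^2}.
\]
Whether $Z$ is first or last, the earlier of the blocks $L,S$ thresholds its old value plus $(1+\tilde a)\lambda^*$. The later one thresholds its old value plus $(1+\tilde a)\lambda^*$ minus the increment of the earlier one. This gives
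\[
\begin{array}{lll}
\varsigma=1:&\ell^+=\big(\ell+p_1(\tilde a-\theta)\big)_+,&x^+=x+\beta_0\tilde a-(\ell^+-\ell)/3,\\[3pt]
\varsigma=-1:&\ell^+=\big(\ell+(2\beta_0-p_1)(-\tilde a-\theta)\big)_+,&x^+=x+\beta_0\tilde a,
\end{array}
\]
and in both cases
\[
y^+=\big(y+p_2(\tilde a-8\theta)\big)_+,\qquad a^+=a-o^+/\|\lambda^*\|_F^2 .
\]
For large $q$, these formulas are valid and the new state is regular, provided that
\begin{equation}\label{valid}
|\tilde a|<1/10,\qquad|a^+|<1/10,\qquad t+x>1 .
\end{equation}
Indeed, the half-space constraint is then active, the off-diagonal entries of the $3\times3$ part of $S$ stay positive, and all components not listed are strictly below their thresholds. Because these inequalities are strict, any sufficiently close state in $\mathcal V^4$ becomes regular within two iterations, as long as \eqref{valid} persists.

Write $y=p_2v_2$. If $\varsigma=1$, write $\ell=p_1v_1$ and $x=\beta_0\xi-\ell/3$. If $\varsigma=-1$, write $\ell=(2\beta_0-p_1)v_1$ and $x=\beta_0\xi$. In both cases,
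\[
o=6q\beta_0^2\,(\xi-\varsigma k_1v_1+k_2v_2),\qquad k_1=\frac{p_1(2\beta_0-p_1)}{6\beta_0^2},\qquad k_2=\frac{p_2^2}{6q\beta_0^2}.
\]
The numbers $k_1,k_2$ are positive. As $q\to\infty$, we have $k_1\to0$ and $k_2/k_1\to1/4$. Let $\varepsilon=\sqrt{6q}\,\beta_0/\|\lambda^*\|_F$, which tends to $0$ as $n\to\infty$. Introduce the coordinates $X=\varepsilon\xi/\theta$, $P=a/\theta$ and $Y_i=\varepsilon v_i/\theta$. With $O=X-\varsigma k_1Y_1+k_2Y_2$ and $\widetilde P=P-\varepsilon O$, the iteration is
\begin{equation}\label{euler}
\begin{array}{ll}
X^+=X+\varepsilon\widetilde P,&Y_1^+=\big(Y_1+\varepsilon(\varsigma\widetilde P-1)\big)_+,\\[3pt]
P^+=P-\varepsilon O^+,\quad&Y_2^+=\big(Y_2+\varepsilon(\widetilde P-8)\big)_+ .
\end{array}
\end{equation}

\emph{Step 3: a trapping region.} Recursion \eqref{euler} is an Euler scheme for
\begin{equation}\label{ode}
\dot X=P,\qquad\dot P=-X+\varsigma k_1Y_1-k_2Y_2,\qquad\dot Y_1=\varsigma P-1,\qquad\dot Y_2=P-8,
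\end{equation}
where $Y_1$ and $Y_2$ are reflected at $0$. The reflection map, which sends a path $u$ to $u(s)-\min\{0,\min_{s'\leq s}u(s')\}$, is Lipschitz in the supremum norm. By Gronwall's inequality, \eqref{ode} has unique solutions, they depend continuously on the initial point and on $(k_1,k_2)$, and \eqref{euler} converges to them as $\varepsilon\to0$. These statements are uniform over bounded time intervals and bounded sets of initial points. With $R^2=X^2+P^2$, direct differentiation gives, almost everywhere,
\begin{equation}\label{energy}
\frac{d}{ds}\,\frac12\big(R^2-k_1Y_1^2+k_2Y_2^2\big)=k_1Y_1-8k_2Y_2 .
\end{equation}

Consider first $k_1=k_2=0$. Then $R$ is constant. After a transient whose length is bounded on bounded sets of initial points, $Y_1$ and $Y_2$ coincide with time shifts of the periodic function
\[
s\mapsto\max_{0\leq u\leq2\pi}\{R\cos s-R\cos(s-u)-cu\}\in[0,2R],
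\]
with $c=1$ and $c=8$ respectively. Its mean $\bar Y(R,c)$ is continuous in $R$. It is zero for $R\leq c$ and positive for $R>c$, and $\bar Y(R,c)/R\to1$ as $R\to\infty$. So $\psi(R)=\bar Y(R,1)-2\bar Y(R,8)$ satisfies $\psi(2)>0$, and $\psi(R_*)<0$ for some $R_*>2$. Define
\[
\KK=\{2\leq R\leq R_*,\ 0\leq Y_i\leq2R_*+1\},\qquad\KK^\circ=\{2<R<R_*,\ 0\leq Y_i<2R_*+1\}.
\]

Return to the actual $k_1,k_2$, and fix a time $\bar s$. By \eqref{energy}, as $q\to\infty$ the quantity $(R(\bar s)^2-R(0)^2)/(2k_1)$ converges uniformly on $\KK$. Its limit is $\bar s\,\psi(R(0))$ plus a term bounded independently of $\bar s$. Choose $\bar s$ larger than the transient, and so large that this limit is at least $1$ for $R(0)$ near $2$ and at most $-1$ for $R(0)$ near $R_*$. For large $q$, the radius then moves inward near both ends of $[2,R_*]$, and it changes by only $O(k_1)$ everywhere. Hence the time-$\bar s$ map of \eqref{ode} sends $\KK$ into $\KK^\circ$.

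Fix such a $q$, large enough that $\theta|P|\leq1/20$ along these solutions. Next take $n$ so large that $\bar k=\lfloor\bar s/\varepsilon\rfloor\geq3$ steps of \eqref{euler} also send $\KK$ into $\KK^\circ$, with $R\geq1$ and the first two conditions of \eqref{valid} holding throughout. Then take $t$ so large that the third condition holds as well.

\emph{Step 4: return to the ball.} The image under $T_\infty$ of a regular state depends only on its coordinates $(X,P,Y_1,Y_2)$, and does so continuously. Let $\mathcal C$ be the compact set of images of regular states with coordinates in $\KK$. By Steps 2 and 3, any state sufficiently close to $\mathcal C$ is, after $\bar k-1$ iterations, regular with coordinates in $\KK$. So $T_\infty^{\bar k}$ maps some compact neighborhood $\mathcal O\subset\mathcal V^4$ of $\mathcal C$ into $\mathcal C$. The only fixed point of \eqref{euler} is the origin, so $T_\infty$ has no fixed point in $\mathcal O$.

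By uniform convergence, for large $\delta$ the map $T_\delta^{\bar k}$ sends $\mathcal O$ into itself, and $T_\delta$ has no fixed point in $\mathcal O$. Every orbit starting in $\mathcal O$ is therefore bounded. It cannot converge, since its limit would be a fixed point in $\mathcal O$.
\end{proof}

\section{Conclusions}

We have shown that incoherence can take the place of smoothness and strong convexity in the analysis of the unmodified multi-block ADMM. With a geometrically growing penalty, the method converges at a dimension-free linear rate for arbitrary convex regularizers under Gaussian measurements, and for robust PCA with a nearly optimal fraction of errors. With a constant penalty and no assumption on the data, it can fail even on stable principal component pursuit.

The positive results have limits. In general they require a small initial penalty, and their constants are not optimized. For $\delta>0$, Theorem \ref{thm:rpca} bounds the distance to the planted components down to a noise floor, and it does not assert convergence to the minimizer of \eqref{spcp}. We do not know whether the factor $\log^22\kappa$ can be removed, or whether the same rate holds under the random error model of \cite{CLMW}.

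\begin{thebibliography}{99}\small

\bibitem{ANW} A. Agarwal, S. Negahban and M. J. Wainwright. Fast global convergence of gradient methods for high-dimensional statistical recovery. \emph{Ann. Statist.} 40, 2012.

\bibitem{ALMT} D. Amelunxen, M. Lotz, M. B. McCoy and J. A. Tropp. Living on the edge: phase transitions in convex programs with random data. \emph{Inf. Inference} 3, 2014.

\bibitem{Boyd} S. Boyd, N. Parikh, E. Chu, B. Peleato and J. Eckstein. Distributed optimization and statistical learning via the alternating direction method of multipliers. \emph{Found. Trends Mach. Learn.} 3, 2011.

\bibitem{CHY} X. Cai, D. Han and X. Yuan. On the convergence of the direct extension of ADMM for three-block separable convex minimization models with one strongly convex function. \emph{Comput. Optim. Appl.} 66, 2017.

\bibitem{CLMW} E. J. Cand\`es, X. Li, Y. Ma and J. Wright. Robust principal component analysis? \emph{J. ACM} 58, 2011.

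\bibitem{CRPW} V. Chandrasekaran, B. Recht, P. A. Parrilo and A. S. Willsky. The convex geometry of linear inverse problems. \emph{Found. Comput. Math.} 12, 2012.

\bibitem{CSPW} V. Chandrasekaran, S. Sanghavi, P. A. Parrilo and A. S. Willsky. Rank-sparsity incoherence for matrix decomposition. \emph{SIAM J. Optim.} 21, 2011.

\bibitem{CHYY} C. Chen, B. He, Y. Ye and X. Yuan. The direct extension of ADMM for multi-block convex minimization problems is not necessarily convergent. \emph{Math. Program.} 155, 2016.

\bibitem{dG} V. H. de la Pe\~na and E. Gin\'e. \emph{Decoupling: From Dependence to Independence}. Springer, 1999.

\bibitem{DLPY} W. Deng, M.-J. Lai, Z. Peng and W. Yin. Parallel multi-block ADMM with $o(1/k)$ convergence. \emph{J. Sci. Comput.} 71, 2017.

\bibitem{EB} J. Eckstein and D. P. Bertsekas. On the Douglas--Rachford splitting method and the proximal point algorithm for maximal monotone operators. \emph{Math. Program.} 55, 1992.

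\bibitem{HY} D. Han and X. Yuan. A note on the alternating direction method of multipliers. \emph{J. Optim. Theory Appl.} 155, 2012.

\bibitem{HTY} B. He, M. Tao and X. Yuan. Alternating direction method with Gaussian back substitution for separable convex programming. \emph{SIAM J. Optim.} 22, 2012.

\bibitem{HL} M. Hong and Z.-Q. Luo. On the linear convergence of the alternating direction method of multipliers. \emph{Math. Program.} 162, 2017.

\bibitem{HLR} M. Hong, Z.-Q. Luo and M. Razaviyayn. Convergence analysis of alternating direction method of multipliers for a family of nonconvex problems. \emph{SIAM J. Optim.} 26, 2016.

\bibitem{HKZ} D. Hsu, S. M. Kakade and T. Zhang. Robust matrix decomposition with sparse corruptions. \emph{IEEE Trans. Inform. Theory} 57, 2011.

\bibitem{KMR} F. Krahmer, S. Mendelson and H. Rauhut. Suprema of chaos processes and the restricted isometry property. \emph{Comm. Pure Appl. Math.} 67, 2014.

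\bibitem{LST} M. Li, D. Sun and K.-C. Toh. A convergent 3-block semi-proximal ADMM for convex minimization problems with one strongly convex block. \emph{Asia-Pac. J. Oper. Res.} 32, 2015.

\bibitem{LMPV} C. Liaw, A. Mehrabian, Y. Plan and R. Vershynin. A simple tool for bounding the deviation of random matrices on geometric sets. In \emph{Geometric Aspects of Functional Analysis}, Springer, 2017.

\bibitem{LMZ} T. Lin, S. Ma and S. Zhang. Global convergence of unmodified 3-block ADMM for a class of convex minimization problems. \emph{J. Sci. Comput.} 76, 2018. arXiv:1505.04252.

\bibitem{LCM} Z. Lin, M. Chen and Y. Ma. The augmented Lagrange multiplier method for exact recovery of corrupted low-rank matrices. arXiv:1009.5055.

\bibitem{NNSAJ} P. Netrapalli, U. N. Niranjan, S. Sanghavi, A. Anandkumar and P. Jain. Non-convex robust PCA. In \emph{NIPS}, 2014.

\bibitem{ORS} S. Oymak, B. Recht and M. Soltanolkotabi. Sharp time--data tradeoffs for linear inverse problems. \emph{IEEE Trans. Inform. Theory} 64, 2018.

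\bibitem{RASL} Y. Peng, A. Ganesh, J. Wright, W. Xu and Y. Ma. RASL: Robust alignment by sparse and low-rank decomposition for linearly correlated images. \emph{IEEE Trans. Pattern Anal. Mach. Intell.} 34, 2012.

\bibitem{SAJ} H. Sedghi, A. Anandkumar and E. Jonckheere. Multi-step stochastic ADMM in high dimensions: applications to sparse optimization and matrix decomposition. In \emph{NIPS}, 2014.

\bibitem{SLY} R. Sun, Z.-Q. Luo and Y. Ye. On the efficiency of random permutation for ADMM and coordinate descent. \emph{Math. Oper. Res.} 45, 2020.

\bibitem{Tal} M. Talagrand. \emph{Upper and Lower Bounds for Stochastic Processes}. Springer, 2014.

\bibitem{TY} M. Tao and X. Yuan. Recovering low-rank and sparse components of matrices from incomplete and noisy observations. \emph{SIAM J. Optim.} 21, 2011.

\bibitem{XW} K. Xu and X. Wang. AI-assisted discovery and construction of a counterexample to the convergence of three-block ADMM with the identity matrix as its third constraint block. arXiv:2608.14396, 2026.

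\bibitem{YPCC} X. Yi, D. Park, Y. Chen and C. Caramanis. Fast algorithms for robust PCA via gradient descent. In \emph{NIPS}, 2016.

\bibitem{ZLWCM} Z. Zhou, X. Li, J. Wright, E. J. Cand\`es and Y. Ma. Stable principal component pursuit. In \emph{IEEE ISIT}, 2010.

\end{thebibliography}

\end{document}
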